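\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm,centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{RQ}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\title{\large\bf Global estimates for Kramers-Fokker-Planck operators\\ with polynomials of arbitrary degree and sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a global weighted estimate for the Kramers-Fokker-Planck operator $K_V$ which holds for every polynomial potential $V$, with a constant depending only on the degree and the dimension. We deduce that, for every polynomial $V$, the operator $K_{V+\epsilon|q|^2}$ is globally subelliptic and has a compact resolvent for all but finitely many real $\epsilon$. An induction on the degree shows that, among the polynomials of degree at most $r$, compactness fails in codimension exactly $r-1$, both for $K_V$ and for the Witten Laplacian. In particular the Helffer-Nier conjecture holds outside an algebraic set of that codimension.
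\end{abstract}

\noindent\textbf{MSC-2020:} 35Q84, 35H20, 35P05, 47A10, 14P10
\tableofcontents

\section{Introduction and main results}
We consider on $L^2(\R^{2d})$ the Kramers-Fokker-Planck operator
\begin{equation}
K_V=X_V+O_p,\qquad X_V=p\cdot\partial_q-\nabla V(q)\cdot\partial_p,\qquad O_p=\tfrac12(-\Delta_p+p^2).
\end{equation}
The potential $V$ belongs to the space $E_r$ of real polynomials of degree at most $r$ in the position $q\in\R^d$. The associated Witten Laplacian is $\Delta_V^{(0)}=-\Delta_q+|\nabla V|^2-\Delta V$. Helffer and Nier \cite[Conjecture 1.2]{HeNi} conjectured that
\begin{equation}\label{con}
K_V\text{ has a compact resolvent}\iff\Delta_V^{(0)}\text{ has a compact resolvent},
\end{equation}
and they proved the implication from left to right.

For Witten Laplacians with polynomial potentials, the theory of Helffer and Nourrigat \cite{HeNo} gives a general compactness criterion by induction on the degree \cite[Theorem 10.16]{HeNi}. For $K_V$, the case $r\le2$ was treated by Ben Said, Nier and Viola \cite{BNV}, with constants independent of $V$. Potentials with bounded Hessian are also well understood (see \cite{ABL} for recent results). For faster growth there are the works of H\'erau and Nier \cite{HerNi}, Helffer and Nier \cite{HeNi}, Villani \cite{Vil}, Li \cite{Li,Li2} and Ben Said \cite{Ben,Ben2}. In each of them the positive part of the Hessian must be dominated, either by a suitable power of the gradient or by the negative part of the Hessian. This excludes narrow valleys, whose transverse curvature is a high power of their slope. In \cite{Ben}, which is our starting point, $V$ is compared locally with quadratic polynomials, and a full induction on the degree for $K_V$ is put forward as the final aim.

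The present article makes no hypothesis on the Hessian or on the sign of $V$. We first prove one estimate for all polynomials, uniformly in $E_r$. We then obtain subelliptic estimates through an induction on the degree, which runs over the homogeneous components of $V$ instead of over limiting polynomials.

\medskip
\noindent\textbf{Notations:} We write $\langle\cdot\rangle=\sqrt{1+|\cdot|^2}$, $\|\cdot\|$ for the $L^2$ norm, and $A\asymp B$ when $A/B$ lies between two positive constants. The Hamiltonian is
\[
H(q,p)=\tfrac12p^2+V(q),\qquad\text{so that}\quad X_VH=0 .
\]
The operator $K_V$ is essentially maximal accretive on $\cC_0^\infty(\R^{2d})$ \cite[Proposition 5.5]{HeNi}. Hence it suffices to prove our estimates for test functions. Since
\begin{equation}\label{acc}
2\operatorname{Re}\langle K_Vu,u\rangle=\|\partial_pu\|^2+\|pu\|^2\ge d\|u\|^2,
\end{equation}
we have
\begin{equation}\label{basic}
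\|u\|+\|pu\|\le4\|K_Vu\|,
\end{equation}
so no remainder term $\|u\|$ is needed below.

Our first result says that only a bounded number of energy levels can obstruct a weighted estimate.

\begin{thm}\label{thmA}
There are constants $N$ and $C$, depending only on $d$ and $r$, with the following property. For every $V\in E_r$ there is a nonempty set $\cC_V\subset\R$ with at most $N$ elements such that, with $\rho(q,p)=\dist(H(q,p),\cC_V)$,
\begin{equation}\label{estA}
\Big\|\frac{\rho}{(1+\rho|q|^2)^{1/3}}\,u\Big\|\le C\|K_Vu\|\qquad\text{for all }u\in D(K_V).
\end{equation}
\end{thm}

When $\rho\ge1$ the weight in \eqref{estA} is at least $(\rho/\langle q\rangle)^{2/3}$. Thus, for a given polynomial, compactness can be lost only in the region $|H|=O(|q|)$. The next condition controls this region.

\begin{assumption}[of order $m>1$]\label{ass}
There are a globally Lipschitz vector field $\xi:\R^d\to\R^d$ and a constant $C$ such that
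\[
\xi(q)\cdot\nabla V(q)\ge|q|^m-C\big(1+|V(q)|\big)\qquad\text{for all }q\in\R^d .
\]
\end{assumption}

\begin{thm}\label{thmB}
Let $V\in E_r$ satisfy Assumption~\ref{ass} of order $m$, and let $0<\delta<\frac{2(m-1)}{3r+m-4}$. Then there is a constant $C$ such that
\begin{equation}\label{estB}
\|\langle q\rangle^{\frac23(m-1)}u\|+\|O_p^{\delta}u\|+\|\langle D_q\rangle^{\frac23\delta}u\|\le C\|K_Vu\|\qquad\text{for all }u\in D(K_V).
\end{equation}
Both $K_V$ and $\Delta_V^{(0)}$ have a compact resolvent.
\end{thm}

The main point is that Assumption~\ref{ass} holds after a generic perturbation of low degree, however degenerate $V$ is. We say that a linear space $\cP$ of polynomials \emph{has order $m$} if every unit vector has a conic neighbourhood $\Gamma$ for which some $P\in\cP$ satisfies $P(q)\ge|q|^m$ for all large $q\in\Gamma$. The line $\R P$ has order $m$ if $|P|\ge c|q|^m$ at infinity. A space containing $q_1^{m_1},\dots,q_d^{m_d}$ has order $\min_jm_j$.

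\begin{thm}\label{thmC}
Let $V\in E_r$ be arbitrary and let $\cP\subset E_r$ have order $m>1$. There is a proper algebraic subset $Z\subset\cP$ such that $V+P+W$ satisfies Assumption~\ref{ass} of order $m$ for all $P\in\cP\setminus Z$ and all polynomials $W$ of degree less than $m$. If $\dim\cP=1$, then $Z$ has at most $N(d,r)$ points.
\end{thm}

\begin{cor}\label{cor}
Let $r\ge2$ and let $V\in E_r$ be arbitrary. For every $\epsilon\in\R$, with at most $N(d,r)$ exceptions, the potential $V+\epsilon|q|^2$ satisfies \eqref{estB} with $m=2$, and both $K_{V+\epsilon|q|^2}$ and $\Delta^{(0)}_{V+\epsilon|q|^2}$ have a compact resolvent.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thmC} with $\cP=\R|q|^2$, and then Theorem~\ref{thmB}.
\end{proof}

Here $|q|^2$ may be replaced, as far as compactness is concerned, by a polynomial $P$ if and only if $|P(q)|/|q|\to\infty$ (Proposition~\ref{iff}). Our last theorem is the outcome of the induction on the degree. For $k=r,r-1,\dots,2$, either \eqref{estB} holds with $m=k$, or the component of degree $k$ of $V$ lies in a hypersurface determined by the higher components.

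\begin{thm}\label{thmD}
Let $r\ge2$.
\begin{itemize}
\item[(a)] For $2\le k\le r$ there is an algebraic set $\Sigma_k\subset E_r$ of codimension at least $r-k+1$ outside which Assumption~\ref{ass} of order $k$ holds. In particular, outside $\Sigma_2$, both operators in \eqref{con} have a compact resolvent.
\item[(b)] There is a nonempty submanifold of $E_r$ of codimension $r-1$ on which neither operator has a compact resolvent.
\end{itemize}
\end{thm}

\begin{RQ}
We do not decide \eqref{con} for the polynomials of $\Sigma_2$. Assumption~\ref{ass} is not necessary for compactness: it fails for $-q_1^2q_2^2$, which is covered by \cite{Li2,Ben}. For the class treated in \cite{Ben}, the gain of derivatives obtained there is better than in \eqref{estB}. The power of $\langle q\rangle$ in \eqref{estB} is optimal (Example 3).
\end{RQ}

\section{Preliminary results}
The proofs have two ingredients. The first is a supply of Lipschitz vector fields adapted to $V$. The second is a multiplier built from such a field and localised in the energy $H$. Cutoffs in $H$ commute with $X_V$, and for this reason we never have to estimate the Hessian of $V$.

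Call a pair $(V,P)\in E_r\times E_r$ \emph{regular} if there are a Lipschitz vector field $\xi$ on $\R^d$ with $\xi(0)=0$ and a constant $C$ such that $|\xi\cdot\nabla V-P|\le C|V|$ on $\R^d$. Multiplying $P$ by a nonzero constant does not affect regularity.

\begin{prop}\label{field}
\emph{(a)} The set of regular pairs is semialgebraic.

\noindent\emph{(b)} There are $N$ and $L\ge1$, depending only on $d$ and $r$, with the following property. For all $V,P\in E_r$ there is a nonempty set $\cC(V,P)\subset\R$ with at most $N$ elements such that, for every $t\notin\cC(V,P)$, some $L$-Lipschitz vector field $\xi$ with $\xi(0)=0$ satisfies
\begin{equation}\label{eqfield}
\big|\xi\cdot\nabla(V+tP)-\dist(t,\cC(V,P))\,P\big|\le L|V+tP|\qquad\text{on }\R^d .
\end{equation}
In particular $(V+tP,P)$ is regular for all but at most $N$ values of $t$.
\end{prop}

The proof is in Appendix~\ref{appB}. It rests on the selection theorem of Fefferman and Shvartsman \cite{FeSh}. The statement is an infinitesimal and quantitative relative of generic bi-Lipschitz triviality \cite{Mos,Val,HaYi} and of the finiteness of bi-Lipschitz contact types \cite{BCFR}. Its use in Theorem~\ref{thmC} is in the spirit of Broughton's theorem on generic tameness \cite{Bro}.

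The case $P=1$, $t=-E$ explains Theorem~\ref{thmA}. Write $\sigma$ for the distance in \eqref{eqfield}. On a Hamiltonian trajectory of energy $E$ we have $|V-E|=p^2/2$, hence
\[
\frac{d}{dt}\big(\xi(q)\cdot p\big)\le\tfrac32Lp^2-\sigma .
\]
On a bounded trajectory the mean kinetic energy is therefore at least $\sigma/(3L)$, and kinetic energy is what $O_p$ dissipates.

Functions of the form $\xi(q)\cdot p$ come from the virial theorem. They have been used in instability problems \cite{Pal} and in Lyapunov functions for Langevin dynamics \cite{HzMa}. Bounded multipliers for $K_V$ were used by Li \cite{Li2}, following an idea of Lerner. We need the following version.

\begin{prop}\label{local}
Let $L\ge1$ and $m\ge0$. There are $M\ge1$ and $C$, depending only on $L,m,d$, with the following property. Let $V$ be a polynomial, $E\in\R$, and $U\subset\R^d$ an open set. Let $R,\sigma$ be smooth positive functions and $\xi$ an $L$-Lipschitz vector field such that, on $U$,
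\begin{gather}
|\nabla R|\le1,\qquad|\nabla\sigma|\le m\sigma/R,\qquad\sigma\ge1,\qquad\sigma R^2\ge M,\label{h1}\\
|\xi|\le LR,\qquad\xi\cdot\nabla V\ge\sigma-L|V-E|.\label{h2}
\end{gather}
Put $\lambda=(\sigma/R)^{1/3}$ and $\Omega_k=\{(q,p)\in U\times\R^d:\ |H-E|\le\sigma/(kL)\}$. Then for all $u\in\cC_0^\infty(U\times\R^d)$,
\begin{equation}\label{eqlocal}
\int_{\Omega_4}\lambda^4|u|^2\le C\int_{\Omega_2}\Big[\lambda^2|K_Vu|\,|u|+\Big(1+p^2+m\frac{\lambda^2|p|}{R}\Big)|u|^2\Big].
\end{equation}
\end{prop}

\begin{proof}
Set $\cL\Phi=p^2\Phi-X_V\Phi-\frac12\Delta_p\Phi$. Let $\Phi\ge0$ be locally Lipschitz, with locally bounded second derivatives in $p$. Integration by parts gives
\begin{equation}\label{mult}
2\operatorname{Re}\langle K_Vu,\Phi u\rangle=\int\Phi|\partial_pu|^2+\int(\cL\Phi)|u|^2\ge\int(\cL\Phi)|u|^2 .
\end{equation}
We construct a suitable $\Phi$. Inequalities involving $D\xi$ are meant almost everywhere. From \eqref{h1},
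\begin{equation}\label{scales}
\lambda R\ge M^{1/3}\ge1,\qquad\lambda^2\le\sigma,\qquad|\nabla\log\lambda|\le\frac{m+1}{3R},\qquad|\nabla\log(\lambda R)|\le\frac{m+2}{3R}.
\end{equation}

Let $s=\xi\cdot p/(\lambda R)$ and $G=\arctan s$. Then
\[
|s|\le L|p|/\lambda,\qquad|\partial_pG|\le L/\lambda,\qquad|\Delta_pG|\le L^2/\lambda^2 .
\]
On $\Omega_2$ we have $|V-E|\le\sigma/(2L)+p^2/2$, so \eqref{h2} gives $\xi\cdot\nabla V\ge\sigma/2-Lp^2/2$. Since $\sigma/(\lambda R)=\lambda^2$, we obtain on $\Omega_2$
\[
-X_Vs=\frac{\xi\cdot\nabla V-(D\xi\,p)\cdot p+(\xi\cdot p)\,p\cdot\nabla\log(\lambda R)}{\lambda R}\ge\frac{\lambda^2}{2}-L(m+3)p^2 .
\]
Using $1-s^2\le(1+s^2)^{-1}\le1$, we deduce
\begin{equation}\label{XG}
-X_VG\ge\frac{\lambda^2}{2}-C_1p^2\quad\text{on }\Omega_2,\qquad C_1=L(m+3)+\frac{L^2}{2}.
\end{equation}

Put $A=C_1+3$ and $\Psi=\lambda^2(A+G)$, so that $C_1+1\le A+G\le2A$. By \eqref{scales} and \eqref{XG}, on $\Omega_2$,
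\begin{align*}
\cL\Psi&=\lambda^2\big((A+G)p^2-X_VG\big)-(A+G)\,p\cdot\nabla(\lambda^2)-\tfrac12\lambda^2\Delta_pG\\
&\ge\lambda^2p^2+\frac{\lambda^4}{2}-C_2\frac{\lambda^2|p|}{R}-\frac{L^2}{2},\qquad C_2=\tfrac43A(m+1).
\end{align*}
Choose $M=C_2^3$. Then $C_2/R\le\lambda$, so $C_2\lambda^2|p|/R\le\lambda^2p^2+\lambda^4/4$. Therefore
\[
\cL\Psi\ge\frac{\lambda^4}{4}-\frac{L^2}{2}\qquad\text{on }\Omega_2 .
\]

Fix $\theta_0\in\cC_0^\infty((-\frac12,\frac12);[0,1])$ equal to $1$ on $[-\frac14,\frac14]$, and let $\theta=\theta_0(L(H-E)/\sigma)$. Since $X_VH=0$ and $\sigma\ge1$,
\[
|X_V\theta|\le Cm\frac{|p|}{R},\qquad|\partial_p\theta|\le C\frac{|p|}{\sigma},\qquad|\Delta_p\theta|\le C\frac{1+p^2}{\sigma}.
\]
We also have $\Psi\le2A\lambda^2\le2A\sigma$ and $|\partial_p\Psi|\le L\lambda\le L\sigma$. Hence
\begin{align*}
\cL(\theta\Psi)&=\theta\,\cL\Psi-\Psi X_V\theta-\partial_p\theta\cdot\partial_p\Psi-\tfrac12\Psi\Delta_p\theta\\
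&\ge\frac{\lambda^4}{4}\mathbf 1_{\Omega_4}-C\Big(1+p^2+m\frac{\lambda^2|p|}{R}\Big)\mathbf 1_{\Omega_2}.
\end{align*}
Now take $\Phi=\theta\Psi$ in \eqref{mult}.
\end{proof}

The next two lemmas concern the Witten Laplacian, whose quadratic form is $\|(\nabla+\nabla V)f\|^2$. The first is the known half of \eqref{con}.

\begin{lem}[\cite{HeNi}]\label{easy}
If $K_V$ has a compact resolvent, so has $\Delta_V^{(0)}$.
\end{lem}
\begin{proof}
For $f\in\cC_0^\infty(\R^d)$ let $u=\pi^{-d/4}e^{-p^2/2}f(q)$. Then $u\in D(K_V)$, $\|u\|=\|f\|$ and
\[
\|K_Vu\|^2=\tfrac{d^2}{4}\|f\|^2+\tfrac12\|(\nabla+\nabla V)f\|^2 .
\]
So the form domain of $\Delta_V^{(0)}$ embeds compactly in $L^2$.
\end{proof}

\begin{lem}\label{valley}
Let $V\in E_r$ with $r\ge1$, and let $T\subset\R^d$ be closed. Suppose that there are $c,C>0$ such that, outside some ball, $V\ge-C|q|$ on $T$ and $V\ge c|q|^2$ on $\partial T$. Suppose also that every large sphere centred at $0$ contains a point of $T$ where $V\le C|q|$. Then neither $\Delta_V^{(0)}$ nor $K_V$ has a compact resolvent.
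\end{lem}
\begin{proof}
Take a smooth $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $|q|$ the function $\psi=\mathbf 1_T\,\theta(V/|q|^{3/2})$ vanishes near $\partial T$, so it is smooth. For large integers $j$ put
\[
\mu_j=\int_{j\le|q|\le j+1}\psi^2e^{-2V}dq .
\]
There is $b>0$ such that $e^{-bj}\le\mu_j\le e^{bj}$. The upper bound is clear. For the lower bound, take $x\in T$ with $|x|=j+\frac12$ and $V(x)\le C|x|$. On the ball $B(x,j^{-r})$ we have $V\le C|x|+1$. So this ball misses $\partial T$ and lies in $T$, and $\psi=1$ on it.

We claim that $\max(\mu_{j-1},\mu_{j+1})\le e^{2b}\mu_j$ for infinitely many $j$. Suppose this fails for all large $j$. If $\mu_{j+1}>e^{2b}\mu_j$ for one such $j$, the same follows inductively for all later indices, which contradicts the upper bound. Otherwise $\mu_j<e^{-2b}\mu_{j-1}$ for all large $j$, which contradicts the lower bound.

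For $j$ as in the claim, let $f_j=\chi(|q|-j)\psi e^{-V}$, where $\chi\in\cC_0^\infty((-1,2))$ equals $1$ on $[0,1]$. Where $\nabla\psi\ne0$ we have $V\ge|q|^{3/2}$, and $\nabla\psi$ is polynomially bounded. Hence
\[
\|(\nabla+\nabla V)f_j\|^2\le C'\big(\mu_{j-1}+\mu_{j+1}+e^{-j^{3/2}}\big)\le C''\mu_j\le C''\|f_j\|^2 .
\]
The supports of the $f_j$ go to infinity, so $\Delta_V^{(0)}$ does not have a compact resolvent. Lemma~\ref{easy} gives the same for $K_V$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thmA}}
All constants in this proof depend only on $d$ and $r$. Let $\cC_V=-\cC(V,1)$ and $\sigma_E=\dist(E,\cC_V)$. Let $w$ be the weight in \eqref{estA}, and let $u\in\cC_0^\infty(\R^{2d})$.

\smallskip\noindent\textbf{Step 1, one energy.}
Fix $E$ with $\sigma_E\ge1$. Proposition~\ref{field}(b), with $P=1$ and $t=-E$, gives an $L$-Lipschitz field $\xi$ with
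\[
|\xi|\le L|q|,\qquad\xi\cdot\nabla V\ge\sigma_E-L|V-E| .
\]
Apply Proposition~\ref{local} with $U=\R^d$, $m=0$, $\sigma=\sigma_E$ and $R=(|q|^2+M/\sigma_E)^{1/2}$. We get
\begin{equation}\label{oneE}
\int_{\Omega_4(E)}\lambda_E^4|u|^2\le C\int_{\Omega_2(E)}\Big[\lambda_E^2|K_Vu|\,|u|+(1+p^2)|u|^2\Big],\qquad\lambda_E^2=\frac{\sigma_E}{(M+\sigma_E|q|^2)^{1/3}} .
\end{equation}
The field $\xi$ no longer appears, and both sides are measurable in $E$.

\smallskip\noindent\textbf{Step 2, integration over the energies.}
We integrate \eqref{oneE} against $d\nu=\mathbf 1_{\{\sigma_E\ge1\}}\,dE/\sigma_E$. Fix $(q,p)$ and note that $|\rho-\sigma_E|\le|H-E|$.

If $\sigma_E\ge1$ and $(q,p)\in\Omega_2(E)$, then $\frac23\rho\le\sigma_E\le2\rho$ and $|E-H|\le\rho$. Thus $\lambda_E^2\asymp w$, and the set of such $E$ has $\nu$-measure at most $3$.

Conversely, suppose $\rho\ge2$ and $|E-H|\le\rho/(8L)$. Then $\frac78\rho\le\sigma_E\le\frac98\rho$, so $\sigma_E\ge1$ and $(q,p)\in\Omega_4(E)$. The set of such $E$ has $\nu$-measure at least $2/(9L)$.

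By Tonelli's theorem,
\[
\int_{\{\rho\ge2\}}w^2|u|^2\le C\big(\|K_Vu\|\,\|wu\|+\|u\|^2+\|pu\|^2\big).
\]
On $\{\rho<2\}$ we have $w\le2$. With \eqref{basic} this gives $\|wu\|^2\le C\|K_Vu\|\,\|wu\|+C\|K_Vu\|^2$, and \eqref{estA} follows. \qed

\begin{RQ}
The estimate is also uniform in the friction $\gamma>0$. The operator $X_V+\gamma O_p$ is unitarily equivalent to $\gamma K_{V(\cdot/\gamma)}$, and \eqref{eqfield} is invariant under dilations. So, with the same $\cC_V$ and $C$,
\[
\big\|\gamma\rho\,(1+\gamma^2\rho|q|^2)^{-1/3}u\big\|\le C\|(X_V+\gamma O_p)u\| .
\]
\end{RQ}

\subsection{Proof of Theorem~\ref{thmB}}
Constants may now depend on $V$. Put $a=\frac23(m-1)$ and let $u\in\cC_0^\infty(\R^{2d})$. Assumption~\ref{ass} forces $m\le r$, so $\delta<1$. If $\chi(q)$ is a smooth cutoff, then $[K_V,\chi]=p\cdot\nabla\chi$, and \eqref{basic} gives
\begin{equation}\label{cut}
\|K_V(\chi u)\|\le\big(\|\chi\|_\infty+4\|\nabla\chi\|_\infty\big)\|K_Vu\| .
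\end{equation}

\noindent\textbf{Step 1, the weight.}
Take $E=0$, $R=\langle q\rangle$, $\sigma=\frac12\langle q\rangle^m$ and $U=\{|q|>R_0\}$, with the field $\xi$ of Assumption~\ref{ass}. Conditions \eqref{h1} and \eqref{h2} hold if first $L$ and then $R_0$ are chosen large enough. Here $\lambda^2\asymp\langle q\rangle^a$. For $v\in\cC_0^\infty(U\times\R^d)$, Proposition~\ref{local} and \eqref{basic} give
\[
\int_{\Omega_4}\lambda^4|v|^2\le C\|K_Vv\|\,\|\lambda^2v\|+C\|K_Vv\|^2 .
\]
On the rest of $U\times\R^d$ we have $|H|>\sigma/(4L)$. The set $\cC_V$ is finite, so after enlarging $R_0$ we have $\rho\ge\sigma/(8L)\ge1$ there. Consequently $w\ge(\rho/\langle q\rangle)^{2/3}\ge c\lambda^2$ there, and Theorem~\ref{thmA} yields
\[
\int_{(U\times\R^d)\setminus\Omega_4}\lambda^4|v|^2\le C\|K_Vv\|^2 .
\]
Adding the two bounds, we find $\|\lambda^2v\|\le C\|K_Vv\|$. Take $v=\chi u$, where $\chi$ is supported in $U$ and equals $1$ near infinity. By \eqref{cut} and \eqref{basic},
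\begin{equation}\label{weight}
\|\langle q\rangle^au\|\le C\|K_Vu\| .
\end{equation}

\noindent\textbf{Step 2, the derivatives.}
Let $\Lambda=O_p+\langle D_q\rangle^{2/3}$, a sum of two commuting positive operators. We use the estimate for the free operator,
\[
\|O_pv\|+\|\langle D_q\rangle^{2/3}v\|\le C\big(\|K_0v\|+\|v\|\big),\qquad v\in\cC_0^\infty(\R^{2d}),
\]
which is the case $V=0$ of \cite[Theorem 1.1]{BNV}.

Take a dyadic partition $\sum_{j\ge0}\chi_j(q)=1$, with $\chi_j$ and $\nabla\chi_j$ uniformly bounded and $\langle q\rangle\asymp2^j$ on the support of $\chi_j$. Set $u_j=\chi_ju$. By \eqref{cut}, \eqref{weight} and \eqref{acc},
\[
\|K_Vu_j\|\le C\|K_Vu\|,\qquad\|u_j\|\le C2^{-aj}\|K_Vu\|,\qquad\|\partial_pu_j\|\le C2^{-aj/2}\|K_Vu\| .
\]
Since $K_0=K_V+\nabla V\cdot\partial_p$ and $a/2\le r-1$, we get $\|\Lambda u_j\|\le C2^{(r-1-a/2)j}\|K_Vu\|$. Therefore
\[
\|\Lambda^\delta u_j\|\le\|\Lambda u_j\|^\delta\|u_j\|^{1-\delta}\le C\,2^{(\delta(r-1+a/2)-a)j}\|K_Vu\| .
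\]
The condition on $\delta$ says exactly that $\delta(r-1+a/2)<a$. Summing over $j$ gives $\|\Lambda^\delta u\|\le C\|K_Vu\|$, which completes the proof of \eqref{estB}.

By \eqref{estB}, the domain of $K_V$ embeds compactly in $L^2(\R^{2d})$. Lemma~\ref{easy} gives the assertion on $\Delta_V^{(0)}$. \qed

\subsection{Proof of Theorem~\ref{thmC}}\label{secC}
Choose open cones $\Gamma_1,\dots,\Gamma_n$ covering $\R^d\setminus\{0\}$ and polynomials $P_1,\dots,P_n\in\cP$ such that $P_j\ge|q|^m$ for large $q\in\Gamma_j$.

\smallskip\noindent\textbf{Step 1.}
\emph{If $Q$ is a polynomial such that all the pairs $(Q,P_j)$ are regular, and $\deg W<m$, then $Q+W$ satisfies Assumption~\ref{ass} of order $m$.}

Let $\xi_j$ be the corresponding fields. Take smooth functions $\chi_j\ge0$, supported in $\Gamma_j$, which for $|q|\ge1$ are homogeneous of degree $0$ and have sum $1$. The field $\xi=\sum_j\chi_j\xi_j$ is Lipschitz, because $|\xi_j|\le C|q|$ and $|\nabla\chi_j|\le C\langle q\rangle^{-1}$. For large $q$ it satisfies $\xi\cdot\nabla Q\ge|q|^m-C|Q|$. Since $|W|+|\xi\cdot\nabla W|=o(|q|^m)$, the field $2\xi$ fulfils Assumption~\ref{ass} for $Q+W$.

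\smallskip\noindent\textbf{Step 2.}
Let $Z_j$ be the set of $P\in\cP$ such that $(V+P,P_j)$ is not regular. By Proposition~\ref{field}, $Z_j$ is semialgebraic and meets each line parallel to $P_j$ in at most $N$ points. So $\dim Z_j<\dim\cP$. Take for $Z$ the Zariski closure of $\bigcup_jZ_j$, and apply Step 1 to $Q=V+P$. If $\dim\cP=1$, the sets $Z_j$ coincide and have at most $N$ points. \qed

\subsection{Proof of Theorem~\ref{thmD}}
\textbf{(a)} Write $V=V_0+\dots+V_r$, with $V_i$ in the space $\mathcal H_i$ of homogeneous polynomials of degree $i$. Let $S_k\subset\mathcal H_k\times\dots\times\mathcal H_r$ be the set of $(V_k,\dots,V_r)$ such that, for each $i=k,\dots,r$, at least one of the pairs
\[
(V_i+\dots+V_r,\ q_j^{\,i}),\qquad1\le j\le d,
\]
is not regular. By Proposition~\ref{field}(a), $S_k$ is semialgebraic. Forgetting $V_k$ maps $S_k$ into $S_{k+1}$, where $S_{r+1}$ is a point. As in Step 2 above, the fibres of this map have dimension less than $\dim\mathcal H_k$. By descending induction, $S_k$ has codimension at least $r-k+1$.

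Let $\Sigma_k$ be the Zariski closure of $E_{k-1}\times S_k$ in $E_r$. If $V\notin\Sigma_k$, there is $i\ge k$ for which the $d$ pairs above are all regular. Apply Step 1 of Section~\ref{secC} with $Q=V_i+\dots+V_r$ and $W=V-Q$, taking for the $P_j$ suitable multiples of $\pm q_1^i,\dots,\pm q_d^i$. This gives Assumption~\ref{ass} of order $i$, hence of order $k$.

\smallskip\noindent\textbf{(b)} If $d=1$, take the subspace $E_1$. On it $\Delta_V^{(0)}=-\partial_q^2+\text{const}$, and Lemma~\ref{easy} applies.

Let $d\ge2$ and write $q=(y,z)\in\R^{d-1}\times\R$. The function $\widetilde V(y,h)=h^rV(y/h,1/h)$ is a polynomial in $(y,h)$ and depends linearly on $V\in E_r$. For $V^*=|y|^2z^{r-2}$ it equals $|y|^2$. So, for $V$ near $V^*$ and $|h|\le1$, the function $\widetilde V(\cdot,h)$ has a positive definite Hessian on the unit ball, is at least $\frac12$ on its boundary, and attains its minimum $c(V,h)$ at a unique interior point. This point and the value $c(V,h)$ are smooth in $(V,h)$.

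Put $c_i(V)=\partial_h^ic(V,0)/i!$. We have $c(V+tz^{r-i},h)=c(V,h)+th^i$, so the map $(c_0,\dots,c_{r-2})$ is a submersion. Its zero set is a submanifold of codimension $r-1$ which contains $V^*$.

For $V$ in this submanifold, $c(V,h)=O(h^{r-1})$. Let $T=\{|y|\le z\}$ and recall that $V(y,z)=z^r\widetilde V(y/z,1/z)$. For $z\ge1$ we get $V\ge-Cz$ on $T$ and $V\ge z^r/2$ on $\partial T$. Along the curve formed by the minimum points we have $V\le Cz$, and this curve meets every large sphere. Lemma~\ref{valley} concludes the proof. \qed

\section{Applications}
We give explicit classes of potentials, and then discuss the sharpness of the results.

\medskip\noindent\textbf{Example 1:} Let $V$ be any polynomial with $\sum_ja_jq_j\partial_jV=V$, where all $a_j<\frac12$. This includes every homogeneous polynomial of degree at least $3$. With $\xi=(a_jq_j)_j$ and $V_\epsilon=V+\epsilon|q|^2$,
\[
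\xi\cdot\nabla V_\epsilon=V_\epsilon-\epsilon\sum_j(1-2a_j)q_j^2 .
\]
For every $\epsilon\ne0$, a multiple of $\xi$ fulfils Assumption~\ref{ass} of order $2$. So $K_{V_\epsilon}$ has a compact resolvent, with no condition on the critical points of $V$ (compare \cite{Ben2}). For $V=q_1^2q_2^2$ in $\R^2$ the value $\epsilon=0$ is a true exception, by Lemma~\ref{valley} with $T=\{|q_1|\le q_2\}$.

\medskip\noindent\textbf{Example 2:} Fix a finite set of monomials which contains, for each $j$, a power $q_j^{m_j}$ with $m_j\ge2$. Apply Theorem~\ref{thmC} with $V=0$. Every linear combination of these monomials whose coefficients avoid a certain proper algebraic set satisfies \eqref{estB} with $m=\min_jm_j$. The other monomials may have arbitrarily high degree.

\medskip\noindent\textbf{Example 3:} Let $V=|q|^m$ with $m\ge2$ even. Assumption~\ref{ass} holds with $\xi=0$. Fix nonzero test functions $\phi,\psi$, and put
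\[
u=\phi(q-x)\psi(p/\lambda),\qquad\lambda=|x|^{(m-1)/3},\qquad|x|\to\infty .
\]
Then $\|K_Vu\|\le C\lambda^2\|u\|$. On the support of $u$, the weight in \eqref{estA} and $\langle q\rangle^{\frac23(m-1)}$ are both comparable to $\lambda^2$. So neither weight can be replaced by a higher power of itself.

\medskip\noindent\textbf{Example 4:} Several exceptional energies are needed in Theorem~\ref{thmA}. Let $x$ be a nondegenerate local minimum of a polynomial $W$, and let $V=\tau W$ with $\tau\to\infty$. Put $u=\chi(q)e^{-(H-V(x))}$, where $\chi$ has small support and equals $1$ near $x$. Then $\|K_Vu\|\le C\|u\|$, while a fixed fraction of $\|u\|^2$ is carried by $\{|H-V(x)|\le1\}$. So $\cC_V$ must have a point at bounded distance from each such value $\tau W(x)$.

\medskip
We finally determine all the polynomials that can play the role of $|q|^2$ in Corollary~\ref{cor}. The answer is the same for both operators.

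\begin{prop}\label{iff}
For a real polynomial $P$ the following are equivalent.
\begin{itemize}
\item[(i)] $|P(q)|/|q|\to\infty$ as $|q|\to\infty$.
\item[(ii)] For every polynomial $V$, $K_{V+\epsilon P}$ has a compact resolvent for all but finitely many $\epsilon$.
\item[(iii)] For every polynomial $V$, $\Delta^{(0)}_{V+\epsilon P}$ has a compact resolvent for at least one $\epsilon$.
\end{itemize}
\end{prop}
\begin{proof}
We use facts (S1), (S2) and (S5) of Appendix~\ref{appA}. The function $R\mapsto\min_{|q|=R}|P(q)|$ is semialgebraic. Under (i) it is therefore at least $cR^m$ for large $R$, with $m>1$. Theorems~\ref{thmC} and~\ref{thmB} then give (ii). Lemma~\ref{easy} shows that (ii) implies (iii).

Suppose that (i) fails. Then there is a semialgebraic curve $\gamma(R)$, defined and continuous for $R\ge R_0$, with $|\gamma(R)|=R$ and $|P(\gamma(R))|\le CR$. The Zariski closure $Y$ of its image has dimension one and is the zero set of a polynomial $g\ge0$. It meets each large sphere centred at $0$ in a finite set. Define
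\[
T=\big\{|q|\ge R_0:\ |q-\gamma(|q|)|\le|q|^{-n}\big\},\qquad n\ge\deg P .
\]
On $T$ we have $|P|\le C'|q|$. By (S2) we can choose $n$ so large that, for large $R$, the only point of $Y\cap T$ of norm $R$ is $\gamma(R)$. Then $g>0$ on $\partial T$ outside a ball. By (S2) again, $g\ge|q|^{-2k}$ there for some positive integer $k$. Put $V=\langle q\rangle^{2k+2}g$. For every $\epsilon$, Lemma~\ref{valley} applies to $V+\epsilon P$, so (iii) fails.
\end{proof}

\appendix
\section{Semialgebraic tools}\label{appA}
We use the following standard facts (see \cite{BCR} and \cite[Chapters 3, 4, 6 and 7]{Dri}).
\begin{itemize}
\item[(S1)] Sets defined from semialgebraic sets by first-order formulas are semialgebraic (Tarski-Seidenberg). A semialgebraic family of nonempty sets has a semialgebraic choice function.
\item[(S2)] Near $0^+$ or $+\infty$, a semialgebraic function of one variable $s$ is continuous. It is either zero there or equivalent to $as^\alpha$, with $a\ne0$ and $\alpha\in\mathbb Q$.
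\item[(S3)] Given finitely many semialgebraic functions, there is a cylindrical decomposition of their domain such that each of them is $\cC^1$ and has constant sign ($+$, $-$ or $0$) on each open cell.
\item[(S4)] For a semialgebraic family of functions $\R\to[0,\infty]$ there is $N$ such that each member is monotone, possibly constant, on each component of the complement of a set of at most $N$ points.
\item[(S5)] A semialgebraic set and its Zariski closure have the same dimension. If all fibres of a surjective semialgebraic map $A\to B$ have dimension at most (respectively at least) $k$, then $\dim A\le\dim B+k$ (respectively $\dim A\ge\dim B+k$).
\end{itemize}

\begin{lem}\label{logder}
Let $g:(0,1)^2\to\R$ be semialgebraic. For all but finitely many $t\in(0,1)$ there is a constant $C$ such that, for all small $s>0$, the function $g$ is $\cC^1$ near $(s,t)$ and
\[
|\partial_tg(s,t)|\le C|g(s,t)| .
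\]
\end{lem}
\begin{proof}
Apply (S3) to $g$ and then to $\partial_tg$, projecting on the $t$-axis. Apart from finitely many points, $(0,1)$ is a finite union of open intervals $I$ with the following property. For some continuous $\beta>0$ on $I$, the function $g$ is $\cC^1$ on $\{t\in I,\ 0<s<\beta(t)\}$, and $g$ and $\partial_tg$ have constant signs there. If $g=0$ on this cell there is nothing to prove.

Otherwise set $h=|\partial_tg/g|$. By (S2), $h(s,t)$ has a limit in $[0,\infty]$ as $s\to0$, for each $t\in I$. The set of $t$ for which this limit is infinite is semialgebraic, and we must show that it is finite.

If not, it contains a compact interval $J$ of positive length. For $t\in J$ write $g(s,t)\sim a(t)s^{\alpha(t)}$ as in (S2). Since $\mathbb Q$ is countable, there are $t_1<t_2$ in $J$ with $\alpha(t_1)=\alpha(t_2)$. For $s<\min_J\beta$,
\[
\int_{t_1}^{t_2}h(s,t)\,dt=\Big|\log\frac{g(s,t_2)}{g(s,t_1)}\Big| .
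\]
As $s\to0$ the right side stays bounded, while the left side tends to infinity by Fatou's lemma. This is a contradiction.
\end{proof}

\section{Lipschitz vector fields for pencils of polynomials}\label{appB}
In this appendix we prove Proposition~\ref{field}. The following theorem reduces the construction of a Lipschitz field to a problem on finitely many points.

\begin{thm}[Fefferman-Shvartsman {\cite[Theorem 1.1]{FeSh}}]\label{FS}
Let $F$ assign to each point of a metric space a nonempty compact convex subset of $\R^d$, and let $L>0$. Suppose that the restriction of $F$ to every set of at most $2^d$ points has an $L$-Lipschitz selection. Then $F$ has a $\gamma_dL$-Lipschitz selection, where $\gamma_d$ depends only on $d$.
\end{thm}

Let $n=2^d$. We say that $x=(x_1,\dots,x_n)\in(\R^d)^n$ is \emph{$L$-admissible for $(V,P)$} if there are $v_1,\dots,v_n\in\R^d$ such that, for all $i$ and $j$,
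\begin{equation}\label{adm}
|v_i|\le L|x_i|,\qquad|v_i-v_j|\le L|x_i-x_j|,\qquad|v_i\cdot\nabla V(x_i)-P(x_i)|\le L|V(x_i)| .
\end{equation}
Define
\[
\ell(V,P)=\inf\{L>0:\ \text{every }x\in(\R^d)^n\text{ is $L$-admissible for }(V,P)\}\in[0,\infty].
\]
By (S1) the function $\ell$ is semialgebraic on $E_r\times E_r$. It satisfies $\ell(V,bP)=b\,\ell(V,P)$ for $b>0$.

If $L>\ell(V,P)$, Theorem~\ref{FS} applies to the sets
\[
F(q)=\{v\in\R^d:\ |v|\le L|q|,\ |v\cdot\nabla V(q)-P(q)|\le L|V(q)|\}.
\]
It gives a vector field $\eta$ on $\R^d$ with
\begin{equation}\label{sel}
\eta(0)=0,\qquad\operatorname{Lip}(\eta)\le\gamma_dL,\qquad|\eta\cdot\nabla V-P|\le L|V| .
\end{equation}
Conversely, a regular pair clearly has $\ell<\infty$. So $(V,P)$ is regular if and only if $\ell(V,P)<\infty$. This proves Proposition~\ref{field}(a).

\begin{lem}\label{onepoint}
There is $L_0=L_0(d,r)>0$ such that, for all $V,P\in E_r$, some $t\in(0,1)$ satisfies $\ell(V+tP,P)\le L_0$.
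\end{lem}
\begin{proof}
Suppose not. Then for each $s\in(0,1)$ there is a pair $(V_s,P_s)$ such that $\ell(V_s+tP_s,P_s)>1/s$ for all $t\in(0,1)$. Hence, for each $(s,t)\in(0,1)^2$, some configuration $x(s,t)$ is not $(1/s)$-admissible for $(V_s+tP_s,P_s)$. By (S1) we may choose $s\mapsto(V_s,P_s)$ and then $(s,t)\mapsto x(s,t)$ semialgebraic.

Apply Lemma~\ref{logder} to the coordinates of all the $x_i$ and $x_i-x_j$, and to the functions
\[
f_i(s,t)=(V_s+tP_s)(x_i(s,t)).
\]
We find one value of $t$ and a constant $C$ such that, for all small $s$,
\[
|\partial_tx_i|\le C|x_i|,\qquad|\partial_t(x_i-x_j)|\le C|x_i-x_j|,\qquad|\partial_tf_i|\le C|f_i| .
\]
Put $v_i=-\partial_tx_i$. The chain rule gives $\partial_tf_i=P_s(x_i)-v_i\cdot\nabla(V_s+tP_s)(x_i)$. So the three inequalities are exactly \eqref{adm} for the pair $(V_s+tP_s,P_s)$, with $L=C$. This is a contradiction once $1/s\ge C$.
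\end{proof}

\begin{proof}[Proof of Proposition~\ref{field}(b)]
Let $\varphi(t)=\ell(V+tP,P)$. These functions form a semialgebraic family indexed by $(V,P)\in E_r\times E_r$. By (S4) there is a nonempty set $\cC(V,P)$ of at most $N(d,r)$ points such that $\varphi$ is monotone on each component of its complement.

Lemma~\ref{onepoint}, applied to $(V+aP,bP)$ with $b>0$, shows that every interval $(a,a+b)$ contains a point where $\varphi\le L_0/b$.

Let $t\notin\cC(V,P)$ and $\sigma=\dist(t,\cC(V,P))$. Each of the intervals $(t-\sigma,t)$ and $(t,t+\sigma)$ contains a point where $\varphi\le L_0/\sigma$. Since $\varphi$ is monotone on $(t-\sigma,t+\sigma)$, we get $\varphi(t)\le L_0/\sigma$.

Take $\eta$ as in \eqref{sel} for the pair $(V+tP,P)$, with constant $2L_0/\sigma$. Then $\xi=\sigma\eta$ has the required properties, with $L=\max(1,2L_0,2\gamma_dL_0)$.
\end{proof}

\end{document}
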